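\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

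\title[Cohen--Macaulay categories of dimension at most one]{On local rings whose Cohen--Macaulay category has dimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring. A folklore conjecture, recorded by Kobayashi, Lyle, and Takahashi, predicts that the category $\CM(R)$ has dimension at most one when $R$ has countable Cohen--Macaulay type. We prove this bound for every complete ring of bounded Cohen--Macaulay type, with no restriction on the Krull dimension, the characteristic, or the residue field. We show that $\CM(R)$ has dimension zero exactly when $R$ has finite Cohen--Macaulay type, which was previously known for Henselian Gorenstein rings. Finally, we show that the conjecture as stated is false: it fails for a non-excellent hypersurface domain with residue field $\mathbb C$.
\end{abstract}

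\maketitle

\section{Introduction}

The simplest Cohen--Macaulay local rings beyond those of finite Cohen--Macaulay type are the hypersurfaces $(A_\infty)$ and $(D_\infty)$. Buchweitz, Greuel, and Schreyer \cite{BGS} found that they have countably many indecomposable maximal Cohen--Macaulay modules, all of bounded multiplicity. Araya, Iima, and Takahashi \cite{AIT} later observed that, up to free summands, each of these modules is an extension of two modules from a fixed finite list.

Dao and Takahashi \cite{DT14,DT15} turned this phenomenon into an invariant. Write $\CM(R)$ for the category of maximal Cohen--Macaulay modules over a Cohen--Macaulay local ring $R$. Its \emph{dimension} is the least number of extensions needed to build all of its objects from the syzygies of one object, up to direct sums and summands; see \ref{dimension}. In this language, $(A_\infty)$ and $(D_\infty)$ satisfy $\dim\CM(R)=1$. Kobayashi, Lyle, and Takahashi \cite[Conjecture 3.7]{KLT} record the following folklore conjecture.

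\begin{conj}\label{conj}
If a Cohen--Macaulay local ring $R$ has countable Cohen--Macaulay type, then $\dim\CM(R)\le1$.
\end{conj}

The conjecture holds for rings of finite type and, by \cite{AIT}, for complete hypersurfaces with an uncountable algebraically closed coefficient field of characteristic not two. The latter proof depends on the explicit list of modules. In \cite{KLT}, upper bounds for $\dim\CM(R)$ are obtained for certain non-reduced rings of Krull dimension one. Our first result needs no classification and applies to all complete rings of bounded type.

\begin{theorem}\label{T1}
(See \ref{main}) Let $R$ be a complete Cohen--Macaulay local ring of bounded Cohen--Macaulay type, with canonical module $\omega$. Then:
\begin{enumerate}
\item There is $H\in\CM(R)$ such that each $M\in\CM(R)$ fits into an exact sequence
$$0\to H_0\to M\oplus\omega^a\to H_1\to0$$
with $H_0,H_1\in\add H$ and $a\ge0$.
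\item One has $\dim\CM(R)=0$ if $R$ has an isolated singularity, and $\dim\CM(R)=1$ otherwise.
\end{enumerate}
\end{theorem}

The proof has two parts. First, bounded type leaves only finitely many possibilities for the reduction of an indecomposable module modulo a given power of the maximal ideal. Hence any infinite family of such modules has a limit. Second, for the kernels of approximations by a suitable fixed module, the torsion in $\Ext^1$ is uniformly bounded. This forces a convergent sequence of their summands to be eventually constant.

The lower bound in Theorem \ref{T1} (2) raises the question of when the dimension is zero. Dao and Takahashi proved that, for a Henselian Gorenstein local ring, this happens exactly in finite type; see \cite[Proposition 2.8]{DT14} and \cite[Proposition 3.7]{DT15}. Aihara and Takahashi \cite{AT} obtained an analogue for stable categories, also in the Gorenstein setting. We remove both hypotheses. Below, $\CM_0(R)$ consists of the modules in $\CM(R)$ that are locally free on the punctured spectrum.

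\begin{theorem}\label{T2}
(See \ref{zero}) For a Cohen--Macaulay local ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has finite Cohen--Macaulay type.
\item $\dim\CM(R)=0$.
\item There is a finitely generated module $G$ such that every module in $\CM_0(R)$ is a summand of a finite direct sum of syzygies of $G$ and free modules.
\end{enumerate}
\end{theorem}

Conjecture \ref{conj} is only of interest over uncountable residue fields; see Remark \ref{fields}. Even there it fails as stated. This is a short consequence of a theorem of Lech \cite{Lech} and a recent result of Dey, Kimura, Liu, and Otake \cite{DKLO}.

\begin{theorem}\label{T3}
(See \ref{counter}) There is a one-dimensional local hypersurface domain $R$ with residue field $\mathbb C$, of countable and bounded Cohen--Macaulay type, such that $\dim\CM(R)=\infty$.
\end{theorem}

The ring in Theorem \ref{T3} is not excellent, and it shows that completeness cannot simply be dropped from Theorem \ref{T1}. We do not prove Conjecture \ref{conj} for all complete rings with uncountable residue field. Theorem \ref{T1} reduces that case to the assertion that countable type implies bounded type, which we do not address.

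\section{Notation and terminology}

In what follows, $(R,\m,k)$ is a Cohen--Macaulay local ring of Krull dimension $d$, and $\widehat R$ is its completion. Modules are finitely generated unless they occur in an injective resolution, and $\md(R)$ is their category. We write $\ell(M)$ for the length and $\mu(M)$ for the minimal number of generators of $M$. The summands of finite direct sums of modules in $\X$ form the subcategory $\add\X$. The singular locus is denoted by $\Sing(R)$.

\begin{chunk}\label{types}
\textbf{Representation types.}
The ring $R$ has \emph{finite} (resp. \emph{countable}) \emph{Cohen--Macaulay type} if the indecomposable modules in $\CM(R)$ fall into finitely (resp. countably) many isomorphism classes. It has \emph{bounded Cohen--Macaulay type} if their multiplicities are bounded. In that case their numbers of generators are bounded too, since $\mu(M)$ is at most the multiplicity of $M$ for $M\in\CM(R)$. We use the Krull--Schmidt theorem freely over complete rings and for modules of finite length.
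\end{chunk}

\begin{chunk}\label{dimension}
\textbf{Dimension of a subcategory.}
Let $\Omega^iM$ be the $i$-th syzygy in the minimal free resolution of $M$. For a module $G$, put
$$[G]=[G]_1=\add(\{R\}\cup\{\Omega^iG\mid i\ge0\}).$$
For $r>1$, let $[G]_r$ consist of the summands of the modules $E$ that admit an exact sequence $0\to X\to E\to Y\to0$ with $X\in[G]_{r-1}$ and $Y\in[G]$. Following \cite{DT15}, $\dim\X$ is the infimum of the integers $n\geq 0$ such that $\X=[G]_{n+1}$ for some $G\in\X$. If $G\in\CM(R)$, then $[G]_r\subseteq\CM(R)$ for all $r$.
\end{chunk}

\begin{chunk}\label{stable}
\textbf{Stable homomorphisms and transposes.}
Let $\sHom(M,N)$ be the quotient of $\Hom_R(M,N)$ by the maps that factor through a free module. We write $M\approx N$ if $M$ and $N$ are isomorphic up to free summands, and $\Tr M$ for the Auslander transpose. We need the following facts.
\begin{enumerate}
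\item The ideal $\ann\sEnd(M)$ equals $\ann\Ext^1_R(M,\Omega M)$. It annihilates $\Ext^{>0}_R(M,-)$ and defines the nonfree locus of $M$.
\item If $\Ext^1_R(M,R)=0$, then $\Omega\colon\sHom(M,N)\to\sHom(\Omega M,\Omega N)$ is bijective for every $N$, and $\Tr M\approx\Omega\Tr\Omega M$; see \cite{AB}.
\item If $M\in\CM_0(R)$, then $\Ext^i_R(\Tr M,R)=0$ for $1\le i\le d$. If $M$ is moreover a summand of $\Omega Y$ for some $Y\in\CM(R)$, then $\Ext^{d+1}_R(\Tr M,R)=0$. See \cite[Proposition 4.3]{DKLO} and \cite[Lemma 3.1]{DeyT}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{completion}
\textbf{Passage to the completion.}
\begin{enumerate}
\item One has $\CM_0(R)=\add\{\Omega^dZ\mid\ell(Z)<\infty\}$; see \cite{Ta} and \cite[3.13]{DKLO}. As $R$ and $\widehat R$ have the same modules of finite length, each module in $\CM_0(\widehat R)$ is a summand of the completion of a module in $\CM_0(R)$.
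\item The following are equivalent by \cite[Corollary 3.14]{DKLO}: $\widehat R$ has an isolated singularity; $\dim\CM_0(R)<\infty$; a power of $\m$ annihilates $\Ext^{>0}_R(M,N)$ for all $M,N\in\CM_0(R)$.
\item By \cite[Theorem 4.8 and Remark 4.9]{DKLO}, $R$ has finite Cohen--Macaulay type if and only if $\CM_0(\widehat R)$ has finitely many indecomposable modules. In this case $R$ has an isolated singularity \cite[Corollary 3.18]{DKLO}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{approx}
\textbf{Approximations.}
A \emph{right $\X$-approximation} of $N$ is a map $X\to N$ with $X\in\X$ through which every map from an object of $\X$ to $N$ factors. These always exist when $\X=\add G$.

Suppose that $R$ has a canonical module. By Auslander and Buchweitz \cite{ABu}, each module $N$ admits an exact sequence $0\to Y\to X\to N\to0$ with $X\in\CM(R)$ and $Y$ of finite injective dimension. One has $\Ext^1_R(M,Y)=0$ for $M\in\CM(R)$, so $X\to N$ is a right $\CM(R)$-approximation.
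\end{chunk}

\section{Dimension zero}

This section is devoted to Theorem \ref{T2}. Over a Gorenstein ring, Dao and Takahashi use the fact that $\Omega$ permutes the nonfree indecomposable modules in $\CM(R)$. In general $\Omega$ induces only a partial bijection, and we compensate with Auslander's duality $\Omega^d\Tr$ and a count of socles.

The first lemma is in the spirit of the work of Lescot \cite{Les} and of Avramov and Veliche \cite{AV} on evaluation maps and stable cohomology.

\begin{lem}\label{socle}
Let $A$ be an Artinian local ring with residue field $k$, let $N$ be an $A$-module, and let $s\colon k\to\Omega N$ be a homomorphism. If $\Omega^is$ factors through a free module for some $i\ge0$, then $s=0$.
\end{lem}

\begin{proof}
Let $F\to N$ and $\varepsilon\colon P\to k$ be minimal free resolutions, and regard $\Omega N$ as a submodule of $F_0$. Lift $s$ to maps $\sigma_j\colon P_j\to F_{j+1}$ with $\partial\sigma_0=s\varepsilon$ and $\partial\sigma_j=\sigma_{j-1}\partial$ for $j\ge1$.

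By hypothesis, $\Omega^is\colon\Omega^ik\to\Omega^{i+1}N$ lifts to a map $h\colon\Omega^ik\to F_{i+1}$. Replace $\sigma_i$ by the composite of $P_i\to\Omega^ik$ and $h$, and replace $\sigma_j$ by $0$ for $j>i$. The relations above still hold, and only finitely many $\sigma_j$ are now nonzero. With suitable signs, they therefore define an element of $\Hom_A(P,A)\otimes_AF$ whose boundary is $s\varepsilon\in\Hom_A(k,A)\otimes_AF_0$.

If $I$ is a minimal injective resolution of $A$, then $\Hom_A(P,A)\simeq\Hom_A(k,I)$, and the latter complex has zero differential. So $\Hom_A(k,A)\to\Hom_A(P,A)$ is a split monomorphism in the derived category. Since $-\otimes_AF$ preserves quasi-isomorphisms, the map
$$\Hom_A(k,A)\otimes_AF\longrightarrow\Hom_A(P,A)\otimes_AF$$
is injective on homology. Its source has zero differential, and hence $s=0$.
\end{proof}

\begin{chunk}\label{graph}
Assume that $R$ is complete. We define a directed graph $\Gamma$. Its vertices are the isomorphism classes of nonfree indecomposable modules in $\CM_0(R)$. There is an arrow $M\to N$ if
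$$\Ext^1_R(M,R)=0\quad\text{and}\quad N\approx\Omega M.$$

If $M$ is a vertex with $\Ext^1_R(M,R)=0$, then $\sEnd(\Omega M)\cong\sEnd(M)$ is a local ring by \ref{stable} (2). So exactly one arrow starts at $M$. The same isomorphism shows that the ideal $\ann\sEnd(M)$ is constant on each connected component of $\Gamma$.

For $M\in\CM_0(R)$, let $\lambda M\in\CM_0(R)$ be the module obtained from $\Omega^d\Tr M$ by deleting free summands.
\end{chunk}

\begin{lem}\label{duality}
In the situation of \ref{graph}:
\begin{enumerate}
\item $\lambda$ is an involution on the vertices of $\Gamma$, and it reverses arrows. In particular, at most one arrow ends at each vertex.
\item If a vertex $N$ is a summand of $\Omega Y$ for some $Y\in\CM(R)$, then an arrow ends at $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M\in\CM_0(R)$, and let $F$ be a minimal free resolution of $\Tr M$. By \ref{stable} (3), the dual sequence $F_0^*\to F_1^*\to\cdots\to F_{d+1}^*$ is exact. Up to free summands, its first map has cokernel $M$ and its last map has cokernel $\Tr\lambda M$. Thus $\lambda\lambda M\approx M$. Since $\lambda$ is additive, it is an involution on the vertices.

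If $N$ is as in (2), then \ref{stable} (3) gives
$$\Ext^1_R(\lambda N,R)=\Ext^{d+1}_R(\Tr N,R)=0,$$
so an arrow starts at $\lambda N$.

This applies in particular when there is an arrow $M\to N$. In that case \ref{stable} (2) yields $\Tr M\approx\Omega\Tr N$, and so $\lambda M\approx\Omega\lambda N$. Hence there is an arrow $\lambda N\to\lambda M$, which proves (1). Applying $\lambda$ to the arrow starting at $\lambda N$ proves (2).
\end{proof}

\begin{theorem}\label{zero}
For a Cohen--Macaulay local ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has finite Cohen--Macaulay type.
\item $\dim\CM(R)=0$.
\item $\CM_0(R)\subseteq[G]$ for some $G\in\md(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Longrightarrow(2)\Longrightarrow(3)$ are clear. Assume (3). By \ref{completion} (1), we have $\CM_0(\widehat R)\subseteq[\widehat G]$. By \ref{completion} (3), we may thus assume that $R$ is complete, and it suffices to show that $\Gamma$ is finite.

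Put $X=\Omega^dG\in\CM(R)$. Let $\mathcal E$ be the finite set of vertices that are summands of $\Omega^iG$ for some $i\le d$. Every other vertex is a summand of $\Omega^iX$ for some $i\ge1$, so an arrow ends at it by Lemma \ref{duality}. Applying $\lambda$, we see that the set $\mathcal F$ of vertices at which no arrow starts is finite as well.

Each component of $\Gamma$ is a finite path, a cycle, a path that is infinite in one direction, or a path that is infinite in both. Call a component \emph{closed} if each of its vertices has both an incoming and an outgoing arrow. By the previous paragraph, only finitely many components are not closed.

\emph{Step 1: There are finitely many closed components.}
Consider $r$ distinct closed components. Following arrows forward, we see that each of them contains a summand of $\Omega^iX$ for all large $i$. So for some $i\geq 1$ there are vertices $T_1,\dots,T_r$, one in each component, whose direct sum $T$ is a summand of $\Omega^iX$.

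Go back $i+1$ steps from $T_j$ to a vertex $N_j$, and put $N=\bigoplus_jN_j$ and $U=\Omega N$. Then $\Omega^iU\approx T$, and $\Ext^n_R(U,R)=0$ for $1\le n\le i$. By \ref{stable} (2), there is a map $f\colon U\to X$ such that $\Omega^if$ is a split monomorphism in the stable category.

Reduce modulo a system of parameters of $R$, and denote the reduction by a bar. All modules involved are maximal Cohen--Macaulay, so reduction commutes with $\Omega$. If $s\colon k\to\overline U=\Omega\overline N$ satisfies $\overline fs=0$, then $\Omega^is$ factors through a free module, and so $s=0$ by Lemma \ref{socle}. Thus $\overline f$ is injective on the socle. Since $U$ has at least $r$ nonzero summands,
$$r\le\dim_k\soc\overline U\le\dim_k\soc\overline X.$$

\emph{Step 2: The graph is finite.}
We now know that $\Gamma$ has finitely many components. On each of them, $\ann\sEnd(M)$ is a fixed $\m$-primary ideal. By \ref{stable} (1) and \ref{completion} (2), $R$ has an isolated singularity. So $\CM(R)=\CM_0(R)$.

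Let $\mathcal S$ be the finite set consisting of $\mathcal E$ and the nonfree indecomposable summands of $\Omega M$ for $M\in\mathcal F$. We claim that every vertex is reached from $\mathcal S$ by a directed path, possibly of length zero. This is true for the summands of $X$. A vertex $N$ that is a summand of $\Omega^{i+1}X$ is a summand of $\Omega M$ for some vertex $M$ that is a summand of $\Omega^iX$. Either $M\in\mathcal F$ and $N\in\mathcal S$, or there is an arrow $M\to N$. The claim follows by induction on $i$.

As $\mathcal S$ is finite, no component contains an infinite backward path of distinct vertices. Applying $\lambda$, no component contains an infinite forward path of distinct vertices. Hence each of the finitely many components is finite.
\end{proof}

\section{Rings of bounded Cohen--Macaulay type}

Here we prove Theorem \ref{T1}. We begin with the reductions of modules modulo powers of $\m$. The next lemma is the proof of the first Brauer--Thrall theorem by the Harada--Sai lemma, carried out inside a subcategory as in the work of Auslander and Smal\o\ \cite{AS}.

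\begin{lem}\label{BT}
Let $A$ be a commutative Artinian ring and $\mathcal D=\add\mathcal D$ a subcategory of $\md(A)$. Assume that every $A$-module has a right $\mathcal D$-approximation, and that the indecomposable modules in $\mathcal D$ have length at most $l$. Then $\mathcal D=\add D$ for some module $D$.
\end{lem}

\begin{proof}
Let $E$ be an injective cogenerator of $\md(A)$. For each indecomposable module $C$, fix a right almost split map $B_C\to C$. Fix right $\mathcal D$-approximations $E'\to E$ and $B'_C\to B_C$. Let $\mathcal S_0$ be the set of indecomposable summands of $E'$, and let $\mathcal S_{j+1}$ be the set of indecomposable summands of the modules $B'_C$ with $C\in\mathcal S_j$. Each $\mathcal S_j$ is finite up to isomorphism.

Let $M\in\mathcal D$ be indecomposable. A nonzero map $M\to E$ factors through $E'$, so some composite $M\to C_0\to E$ with $C_0\in\mathcal S_0$ is nonzero. Suppose that we have a nonzero composite
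$$M\to C_j\to C_{j-1}\to\cdots\to C_0\to E$$
in which $C_i\in\mathcal S_i$ and no $C_{i+1}\to C_i$ is an isomorphism. If $M\to C_j$ is not an isomorphism, then it factors through $B_{C_j}$, and hence through $B'_{C_j}$. A suitable indecomposable summand $C_{j+1}$ of $B'_{C_j}$ then extends the chain.

The Harada--Sai lemma \cite[VI.1]{ARS} says that a composite of $2^l-1$ non-isomorphisms between indecomposable modules of length at most $l$ is zero. So $M\in\mathcal S_j$ for some $j<2^l$.
\end{proof}

\begin{chunk}
We use a form of bounded type that passes to localizations. Say that $R$ satisfies (B) if it has a canonical module and there is an integer $b$ such that
$$\CM(R)=\add\{M\in\CM(R)\mid\mu(M)\le b\}.$$
A complete ring of bounded Cohen--Macaulay type satisfies (B).
\end{chunk}

\begin{prop}\label{jets}
Assume that $R$ satisfies {\rm(B)}, and let $n\ge1$. There is a module $D$ of finite length such that $M/\m^nM\in\add D$ for all $M\in\CM(R)$. In particular, for each $r$, the modules $M/\m^nM$ with $M\in\CM(R)$ and $\mu(M)\le r$ fall into finitely many isomorphism classes.
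\end{prop}

\begin{proof}
Put $A=R/\m^n$ and $\mathcal D=\add\{M/\m^nM\mid M\in\CM(R)\}$. The indecomposable modules in $\mathcal D$ have length at most $b\cdot\ell(A)$. If $N$ is an $A$-module and $X\to N$ is a right $\CM(R)$-approximation, then $X/\m^nX\to N$ is a right $\mathcal D$-approximation. Now apply Lemma \ref{BT}.
\end{proof}

For complete rings of countable type, the following bound is due to Huneke and Leuschke \cite{HL}; see also \cite{KLT}. We need it for bounded type.

\begin{lem}\label{sing}
If $R$ is complete and has bounded Cohen--Macaulay type, then $\dim R/\q\le1$ for all $\q\in\Sing(R)$. In particular, $\Sing(R)$ is finite.
\end{lem}

\begin{proof}
The set $\Sing(R)$ is closed, so it suffices to prove the first assertion. If it fails, there is $\q\in\Sing(R)$ with $\dim R/\q=2$. The normalization $S$ of $R/\q$ is a module-finite local $R$-algebra and a Cohen--Macaulay domain. Choose $x,y\in\m$ forming a system of parameters of $R/\q$.

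Let $W=\Omega^d(R/\q)$, with minimal free resolution $F$. Since $R_\q$ is singular, $\Tor^R_1(W,S)$ has positive rank over $S$. So there are a cycle $\zeta\in F_1\otimes_RS$ and an $S$-linear map $\theta\colon F_1\otimes_RS\to S$ vanishing on boundaries such that $a=\theta(\zeta)\ne0$. For every $S$-module $Z$, multiplication by $a$ then factors as
\begin{equation}\label{factor}
Z\to\Tor^R_1(W,Z)\to Z.
\end{equation}
Replacing $x,y$ by powers, we may assume that $a\notin(x,y)S$. Choose $n$ with $\m^n\subseteq\q+(x^2,y^2)$, and take $D$ as in Proposition \ref{jets}. Put $L=(\mu(W)+\mu(\Omega W))\,\ell(R/\m^n)$.

Choose a finite \'etale local $R$-algebra $R'$ whose residue field has more than $(L+1)^{\ell(D)}$ elements. (If $k$ is infinite, take $R'=R$.) Let $\Lambda\subseteq R'$ be a set of representatives of that field, and write $W'=W\otimes_RR'$ and $S'=S\otimes_RR'$. Let $\eta$ be the class of
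$$0\to\Omega W'\to F_0\otimes_RR'\to W'\to0.$$
For $\alpha\in\Lambda$, let $W_\alpha$ be the middle term of the extension $(x-\alpha y)\eta$, and put $Z_\alpha=S'/(x-\alpha y,y^2)S'$. The module $W_\alpha$ is maximal Cohen--Macaulay, and $\m^nZ_\alpha=0$.

The connecting map $\Tor_1^{R'}(W',Z)\to\Omega W'\otimes Z$ of $\eta$ is injective. Hence, with lengths and tensor products taken over $R'$,
$$\ell(W_\alpha\otimes Z_\beta)=\ell(W'\otimes Z_\beta)+\ell(\Omega W'\otimes Z_\beta)-\ell\big((x-\alpha y)\Tor^{R'}_1(W',Z_\beta)\big).$$
The element $x-\alpha y$ acts on $Z_\beta$ as $(\beta-\alpha)y$, so the last term vanishes for $\alpha=\beta$.

Suppose that it vanishes for some $\alpha\ne\beta$. By \eqref{factor}, we get $ay\in(x-\beta y,y^2)S'$. As $x-\beta y,y$ is a regular sequence on $S'$, this gives $a\in(x,y)S'$, contradicting the faithful flatness of $S\to S'$. Therefore the $R'$-modules $W_\alpha/\m^nW_\alpha$ are pairwise non-isomorphic.

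On the other hand, $R'$ is separable over $R$, so $W_\alpha$ is a summand of $W_\alpha\otimes_RR'$. Thus $W_\alpha/\m^nW_\alpha$ lies in $\add(D\otimes_RR')$, and it has length at most $L$. The module $D\otimes_RR'$ has length $\ell(D)$ over $R'$. So there are at most $(L+1)^{\ell(D)}$ such modules up to isomorphism, a contradiction.
\end{proof}

The next lemma is a variant of the Maranda-type lifting theorems of Dieterich \cite{Di} and Yoshino \cite{Yo}. The difference is that the first parameter is only required to kill torsion.

\begin{lem}\label{lift}
Let $d\ge1$ and $K,L\in\CM(R)$. Let $z_1,\dots,z_d$ be a system of parameters and $c\ge1$. Assume that $z_1^c$ annihilates the $z_1$-power torsion submodule of $\Ext^1_R(K,L)$, and that $z_2,\dots,z_d\in\ann\sEnd(K)$. Put $I=(z_1^{c+1},z_2^2,\dots,z_d^2)$. If $K/IK\cong L/IL$, then $K\cong L$.
\end{lem}

\begin{proof}
Let $z$ be regular on a module $N$, and suppose that $z^e$ annihilates the $z$-power torsion of $\Ext^1_R(K,N)$. Given $f\colon K\to N/z^{e+1}N$, the obstruction to lifting $f$ to $N$ is an element $\delta\in\Ext^1_R(K,N)$ with $z^{e+1}\delta=0$. The obstruction to lifting the induced map $K\to N/zN$ is $z^e\delta=0$. So some map $K\to N$ agrees with $f$ modulo $z$. If $f$ is surjective, so is this map, by Nakayama's lemma.

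Start with the surjection $K\to L/IL$. Apply the above to $z_d,\dots,z_2$ with $e=1$, and then to $z_1$ with $e=c$. We obtain a surjection $K\to L$; let $K'$ be its kernel. Since $I$ is generated by an $L$-regular sequence,
$$\ell(K'/IK')=\ell(K/IK)-\ell(L/IL)=0.$$
Hence $K'=0$.
\end{proof}

\begin{lem}\label{isolated}
Assume that $R$ satisfies {\rm(B)} and that $\widehat R$ has an isolated singularity. For each $r$, there are finitely many isomorphism classes of modules $M\in\CM(R)$ with $\mu(M)\le r$.
\end{lem}

\begin{proof}
The ring $R$ has an isolated singularity, so $\CM(R)=\CM_0(R)$. By \ref{completion} (2) and \ref{stable} (1), one system of parameters lies in $\ann\sEnd(M)$ for all $M\in\CM(R)$. By Lemma \ref{lift}, there is $n$ such that each $M\in\CM(R)$ is determined by $M/\m^nM$; for $d=0$ this is obvious. Now use Proposition \ref{jets}.
\end{proof}

\begin{lem}\label{generator}
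Let $R$ be complete of bounded Cohen--Macaulay type. There is $G\in\CM(R)$ with $R\in\add G$ such that $K_\p\in\add G_\p$ for all $K\in\CM(R)$ and all primes $\p\ne\m$.
\end{lem}

\begin{proof}
Let $\p\ne\m$ be a singular prime. We first check that $R_\p$ satisfies (B), arguing as in \cite[Theorem 4.4]{KLT}. Let $W\in\CM(R_\p)$, write $W=N_\p$, and take $0\to Y\to X\to N\to0$ as in \ref{approx}. This sequence splits after localization at $\p$, so $W$ is a summand of $X_\p$. As $R$ satisfies (B), so does $R_\p$.

By Lemma \ref{sing}, $R_\p$ has an isolated singularity. So does its completion, because $R_\p$ is excellent. By Lemma \ref{isolated}, the modules $M_\p$ with $M\in\CM(R)$ indecomposable fall into finitely many isomorphism classes. Choose a module $M$ for each class and for each of the finitely many $\p$. Let $G$ be the direct sum of $R$ and all these modules. At a regular prime the assertion holds trivially.
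\end{proof}

\begin{lem}\label{limit}
Let $R$ be complete of bounded Cohen--Macaulay type, and let $K_1,K_2,\dots$ be indecomposable modules in $\CM(R)$. After passing to a subsequence, there is $K\in\CM(R)$ such that $K/\m^nK\cong K_i/\m^nK_i$ whenever $n\le i$.
\end{lem}

\begin{proof}
By Proposition \ref{jets} and a diagonal argument, we may assume that $K_n/\m^nK_n\cong K_i/\m^nK_i$ whenever $n\le i$. Put $L_n=K_n/\m^nK_n$, and choose isomorphisms $L_{n+1}/\m^nL_{n+1}\cong L_n$. As $R$ is complete, $K=\varprojlim L_n$ is finitely generated and $K/\m^nK\cong L_n$.

Let $x_1,\dots,x_d$ be a system of parameters. Comparing $K$ with $K_i$ for large $i$ gives
$$\ell\big(K/(x_1^t,\dots,x_d^t)K\big)=t^d\,\ell\big(K/(x_1,\dots,x_d)K\big)\quad\text{for all }t\ge1.$$
By Lech's limit formula, $\ell(K/(x_1,\dots,x_d)K)$ equals the multiplicity of $K$ with respect to $x_1,\dots,x_d$. Hence $K\in\CM(R)$; see \cite[Section 4.7]{BH}.
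\end{proof}

The following proposition is the main step.

\begin{prop}\label{kernels}
Let $R$ be complete of bounded Cohen--Macaulay type with $d\ge1$, and let $G$ be as in Lemma \ref{generator}. Let $\mathcal K$ be the class of indecomposable summands of kernels of right $\add G$-approximations of modules in $\CM(R)$. Then $\mathcal K$ has finitely many isomorphism classes.
\end{prop}

\begin{proof}
Since $R\in\add G$, these approximations are surjective, and so $\mathcal K\subseteq\CM(R)$. By Lemma \ref{sing} and prime avoidance, there is a regular element $z\in\m$ outside every non-maximal singular prime. Choose $t\geq 1$ such that $z^t$ annihilates the $z$-power torsion of $\Ext^1_R(G,G)$.

If $G_0\to M$ is a right $\add G$-approximation with kernel $N$, then $\Ext^1_R(G,N)\to\Ext^1_R(G,G_0)$ is injective. Hence
\begin{equation}\label{torsion}
z^t\text{ annihilates the $z$-power torsion of }\Ext^1_R(G,L)\text{ for all }L\in\mathcal K.
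\end{equation}

Suppose that $K_1,K_2,\ldots\in\mathcal K$ are pairwise non-isomorphic. Pass to a subsequence with a limit $K$ as in Lemma \ref{limit}. The cokernel of the composition map
$$\Hom_R(G,K)\otimes_R\Hom_R(K,G)\to\End_R(K)$$
has finite length, by Lemma \ref{generator}. So for some $u$ we can write $z^u\cdot\mathrm{id}_K=\beta\alpha$ with $\alpha\colon K\to G^r$ and $\beta\colon G^r\to K$.

Let $\xi\in\Ext^1_R(K,K_i)$ be killed by a power of $z$. Then $z^t\beta^*\xi=0$ by \eqref{torsion}, and therefore
$$z^{t+u}\xi=\alpha^*(z^t\beta^*\xi)=0.$$
The exponent $c=t+u$ does not depend on $i$.

The nonfree locus of $K$ lies in $\Sing(R)$, so $(z)+\ann\sEnd(K)$ contains a power of $\m$. We can thus extend $z$ to a system of parameters $z,z_2,\dots,z_d$ with $z_2,\dots,z_d\in\ann\sEnd(K)$. Choose $n$ with $\m^n\subseteq(z^{c+1},z_2^2,\dots,z_d^2)$. By Lemma \ref{lift}, we have $K\cong K_i$ for all $i\ge n$. This is a contradiction.
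\end{proof}

\begin{theorem}\label{main}
Let $R$ be a complete Cohen--Macaulay local ring of bounded Cohen--Macaulay type, with canonical module $\omega$. Then:
\begin{enumerate}
\item There is $H\in\CM(R)$ such that each $M\in\CM(R)$ fits into an exact sequence $0\to H_0\to M\oplus\omega^a\to H_1\to0$ with $H_0,H_1\in\add H$ and $a\ge0$.
\item One has $\dim\CM(R)=0$ if $R$ has an isolated singularity, and $\dim\CM(R)=1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
If $R$ has an isolated singularity, then it has finite Cohen--Macaulay type by Lemma \ref{isolated}, and both statements are clear. Assume that it does not, so that $d\ge1$.

(1) Let $G$ be as in Lemma \ref{generator}. By Proposition \ref{kernels}, the class $\mathcal K$ has finitely many representatives $K_1,\dots,K_s$. Applying $\Hom_R(-,\omega)$ to a free cover of $\Hom_R(K_j,\omega)$ gives an exact sequence
$$0\to K_j\to\omega^{a_j}\to C_j\to0$$
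with $C_j\in\CM(R)$. Put $H=G\oplus C_1\oplus\cdots\oplus C_s$.

Let $M\in\CM(R)$, and let $0\to N\to H_0\to M\to0$ come from a right $\add G$-approximation. The module $N$ is a direct sum of copies of the $K_j$. So there is an exact sequence $0\to N\to\omega^a\to H_1\to0$ with $H_1\in\add H$. The pushout $E$ of $N\to H_0$ and $N\to\omega^a$ fits into exact sequences
$$0\to H_0\to E\to H_1\to0\quad\text{and}\quad0\to\omega^a\to E\to M\to0.$$
The second one splits, which proves (1).

(2) By (1), we have $\CM(R)=[H]_2$. By \ref{completion} (3), $R$ does not have finite Cohen--Macaulay type. Hence $\dim\CM(R)\ne0$ by Theorem \ref{zero}.
\end{proof}

\section{Examples}

We first give rings, not necessarily Gorenstein, for which Theorem \ref{main} proves Conjecture \ref{conj}. We then construct the counterexample.

\begin{ex}
Let $S$ be $\mathbb C[[x,y,z]]/(xy)$ or $\mathbb C[[x,y,z]]/(x^2y+z^2)$, and let $R$ be the ring of invariants of a finite group of $\mathbb C$-automorphisms of $S$. The ring $S$ has countable and bounded Cohen--Macaulay type; see \cite{BGS} and \cite[Chapters 14 and 17]{LW}.

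For $M\in\CM(R)$, the module $\Hom_R(S,M)$ has depth two and so lies in $\CM(S)$. It contains $M$ as an $R$-summand, because $R$ is an $R$-summand of $S$. Hence $R$ has countable and bounded type, and $\dim\CM(R)\le1$ by Theorem \ref{main}. This covers the non-Gorenstein Veronese subring of \cite[Example 3.5]{KLT}.
\end{ex}

\begin{rem}\label{fields}
Any finite local ring has countable Cohen--Macaulay type for trivial reasons. For an Artinian complete intersection of codimension $c$, the stable category has dimension at least $c-1$ by \cite{BIKO}, and so $\dim\CM(R)\ge c-1$ by \cite[Proposition 3.5]{DT15}. Thus Conjecture \ref{conj} should be read with an uncountable residue field.
\end{rem}

\begin{theorem}\label{counter}
There is a one-dimensional local hypersurface domain $R$ with residue field $\mathbb C$, of countable and bounded Cohen--Macaulay type, such that $\dim\CM(R)=\infty$.
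\end{theorem}

\begin{proof}
Lech \cite{Lech} proved that a complete local ring of positive depth containing $\mathbb Q$ is the completion of a local domain. Choose such a domain $R$ with
$$\widehat R=T=\mathbb C[[x,y]]/(y^2).$$
Being a one-dimensional domain, $R$ has an isolated singularity, so $\CM(R)=\CM_0(R)$. The ring $T$ does not have an isolated singularity. Hence $\dim\CM(R)=\infty$ by \ref{completion} (2).

By \cite[Proposition 4.1]{BGS}, the indecomposable modules in $\CM_0(T)$ are $T$ and the ideals $(y,x^n)$ for $n\ge1$. These ideals have finite colength, so they are the completions of ideals $J_n$ of $R$. For $M\in\CM(R)$ we have $\widehat M\in\CM_0(T)$, and modules with isomorphic completions are isomorphic \cite[Corollary 1.15]{LW}. Thus $M$ is a direct sum of copies of $R$ and of the $J_n$. Hence $R$ has countable and bounded type.
\end{proof}

\end{document}
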